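\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{problem}[theorem]{\bf Problem}
\newcommand{\R}{\mathbb{R}}

\title{Maximum area triangles in spatial point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many of the triangles spanned by $n$ points can have the largest area? In the plane the answer is exactly $n$. In three-dimensional space the best known bounds, due to Dumitrescu, Sharir and T\'oth, are $\Omega(n^{4/3})$ and $O(n^{7/3+\varepsilon})$.

We improve both bounds and settle the spatial problem: the order of magnitude is $\Theta(n^2)$. The upper bound uses coordinates in which the area condition is almost linear. They lead to a planar incidence graph for thin triangles, and to a forbidden local pattern for all the others. We also show that no quadratic bound holds in five dimensions.
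\end{abstract}

\section{Introduction}

Two classical theorems describe how often the largest distance can occur among $n$ points. The maximum is $n$ in the plane, by Hopf and Pannwitz, and $2n-2$ in space, as conjectured by V\'azsonyi and proved by Gr\"unbaum, Heppes and Straszewicz; see \cite{BMP}. The corresponding questions for the areas of triangles go back to Erd\H{o}s and Purdy \cite{EP}. This paper deals with the largest area.

\begin{problem}\label{Pr_max}
Find the order of magnitude of $M_d(n)$, the greatest number of triangles of maximum area that $n$ non-collinear points of $\R^d$ can span.
\end{problem}

Our main result solves this problem in three dimensions.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $n\ge3$,
$$\left\lfloor \frac{n^2}{8}\right\rfloor\le M_3(n)\le Cn^2 .$$
\end{theorem}

For triangles with a small angle we prove a stronger, local statement.

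\begin{theorem}\label{thin}
Let $P$ be a set of $n$ non-collinear points in $\R^3$ and let $c\in P$. At most $7n$ of the maximum area triangles of $P$ have $c$ as a vertex and an angle of at most $30^\circ$ at $c$.
\end{theorem}

The upper bound of Theorem \ref{main} does not extend to five dimensions.

\begin{theorem}\label{five}
We have $M_5(n)=\Omega\left(n^2\sqrt{\log n}\right)$.
\end{theorem}

Let us compare these statements with earlier work. Bra\ss, Rote and Swanepoel \cite{BRS} proved that $M_2(n)=n$. For $d\ge6$, a Lenz-type construction on three short arcs of mutually orthogonal circles gives $M_d(n)=\Theta(n^3)$. The case $d=3$ was studied by Dumitrescu, Sharir and T\'oth \cite{DST}. They constructed sets with $\Omega(n^{4/3})$ maximum area triangles, all sharing a vertex, and they proved that a point is always incident to $O(n^{4/3+\varepsilon})$ such triangles. This gives
$$M_3(n)=\Omega(n^{4/3})\qquad\text{and}\qquad M_3(n)=O(n^{7/3+\varepsilon}),$$
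and to our knowledge neither bound has been improved since. Their construction also shows that Theorem \ref{main} cannot be obtained from a linear bound at every vertex, and that Theorem \ref{thin} needs some condition on the angle. For the related problem of counting simplices in diameter graphs, see Frankl and Kupavskii \cite{FK}.

Our method has parallels in the work of Dam\'asdi, Mart\'inez-Sandoval, D.~T.~Nagy and Z.~L.~Nagy \cite{DMNN} on triangles in planar line arrangements. They fix one line and parametrize the others so that the area equation becomes a point--line incidence. For the maximum area, they show that a line with extremal partners on both sides would create a triangle that is too large. Our proof has analogues of both steps. The new feature in space is that a side of a triangle carries two linearizing coordinate systems, one for each endpoint, and they disagree about which curves are straight. Two ideas are borrowed. Drawing a graph on the boundary of an intersection of convex bodies is familiar from the proofs of V\'azsonyi's conjecture. The convexity in Lemma \ref{formula} is in the spirit of Loeper's maximum principle in optimal transport \cite{Loeper}, although we use no result from that theory.

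Section 2 contains the constructions, which give the lower bound of Theorem \ref{main} and Theorem \ref{five}. In Section 3 we prove Theorem \ref{thin} and then the upper bound of Theorem \ref{main}. Section 4 lists some open questions.

\section{Constructions, lower bounds on $M_3(n)$ and $M_5(n)$}

\subsection{Three dimensions}

A vertex can slide parallel to the opposite side without changing the area. We combine this motion with a rotation of the opposite side around the line on which the vertex slides.

\begin{prop}\label{lower}
If $m\ge1$ and $n>2m$, then $M_3(n)\ge m(n-2m)$.
\end{prop}

\begin{proof}
Choose distinct numbers $\varphi_1,\dots,\varphi_m$ and distinct numbers $z_1,\dots,z_{n-2m}$ in $[0,1/2]$, and take the three groups of points
$$a_i=(\cos\varphi_i,\sin\varphi_i,2),\qquad b_j=(0,0,z_j),\qquad c_i=(\cos\varphi_i,\sin\varphi_i,-2).$$
Each group has diameter at most $1/2$, and the whole set has diameter less than $5$. So a triangle with two vertices in one group has area less than $5/4$.

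Now consider a triangle $a_ib_jc_k$ and write $z=z_j$. Its area $A$ satisfies
\begin{align*}
4A^2&=|a_i-b_j|^2\,|c_k-b_j|^2-\big((a_i-b_j)\cdot(c_k-b_j)\big)^2\\
&=(5+z^2)^2-16z^2-\big(4-z^2-\cos(\varphi_i-\varphi_k)\big)^2\\
&\le(5+z^2)^2-16z^2-(3-z^2)^2=16,
\end{align*}
with equality if and only if $i=k$. Hence the maximum area is $2$, and it is attained $m(n-2m)$ times.
\end{proof}

Taking $m$ to be an integer nearest to $n/4$ gives $m(n-2m)=\lfloor n^2/8\rfloor$. This is the lower bound of Theorem \ref{main}.

\subsection{Five dimensions}

We need the following result on repeated distances.

\begin{theorem}[Swanepoel and Valtr \cite{SV}]\label{sphere}
For every $D>1$, a sphere of diameter $D$ in $\R^3$ contains $m$-point sets that determine $\Omega(m\sqrt{\log m})$ unit distances.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{five}]
By Theorem \ref{sphere} and scaling, there are $\lfloor n/2\rfloor$ points on the unit sphere of $\R^3$ with $\Omega(n\sqrt{\log n})$ pairs at distance $\sqrt3$. These pairs satisfy $p\cdot q=-1/2$. Partition the sphere into a bounded number of sets of diameter at most $1/2$. A constant fraction of the pairs run between the same two sets, and we keep only the points of these two sets.

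Write $\R^5=\R^3\times\R^2$, and take the circle of radius $1/\sqrt2$ around the origin in the second factor. Add points on an arc of length $1/2$ of this circle until there are $n$ points in total. We now have three groups of diameter at most $1/2$ in the unit ball, so a triangle with two vertices in one group has area at most $1/2$. If $a$ is on the arc and $p,q$ are on the sphere, then the area $A$ of $apq$ satisfies
$$4A^2=\frac94-\Big(p\cdot q+\frac12\Big)^2 .$$
Thus the maximum area is $3/4$, and each of our pairs attains it with each of the at least $n/2$ points of the arc.
\end{proof}

\section{The number of maximum area triangles in space}

In this section $P\subset\R^3$ is a set of $n$ non-collinear points, scaled so that the maximum area is $1/2$. That is,
$$|(a-c)\times(b-c)|\le1\qquad\text{for all }a,b,c\in P.$$
We call the triangle $abc$ \emph{maximal} if equality holds. A triangle is \emph{thin} if it has an angle of at most $30^\circ$, and \emph{fat} otherwise.

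\subsection{Reformulation on a cylinder}

Fix distinct points $b,c$, and put $L=|b-c|$ and $u=(b-c)/L$. The points $x$ for which $xbc$ has area $1/2$ form the cylinder $Z_{cb}$ of radius $1/L$ around the line $bc$. Those for which the angle $xcb$ is acute can be written uniquely as
\begin{equation}\label{chart}
x=X_{cb}(w)=c+\frac1L\left(\frac{w}{|w|}+|w|\,u\right),\qquad w\in u^\perp\setminus\{0\}.
\end{equation}
We call $w$ the \emph{coordinate} of $x$. Note that $|w|=\cot\angle xcb$.

To see what happens when $b$ is replaced by another point $b'$, define
$$\Phi_{b'}(w)=\big|(X_{cb}(w)-c)\times(b'-c)\big|^2-1 .$$
If $x=X_{cb}(w)$, $b'$ and $c$ belong to $P$, then $\Phi_{b'}(w)\le0$, with equality exactly when $xb'c$ is maximal. The next lemma shows that this constraint is convex far from the origin, and that it is almost linear when $b'$ is close to $b$.

\begin{lemma}\label{formula}
Suppose that $b'$ is not on the line $bc$. Write $b'-c=L(\zeta u+h)$ with $h\perp u$, and let $e=h/|h|$. Then
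\begin{equation}\label{Phi}
\Phi_{b'}(w)=\zeta^2+|h|^2-1-2\zeta\,h\cdot w+|h|^2g_e(w),
\end{equation}
where $g_e(w)=|w|^2-(e\cdot w)^2/|w|^2$. The eigenvalues of the Hessian of $g_e$ at $w$ lie between $2-2/|w|^2$ and $2+2/|w|^2$. The second derivative of $g_e$ at $w$ in the direction $w/|w|$ equals $2$.
\end{lemma}

\begin{proof}
By the identity $|x\times y|^2=|x|^2|y|^2-(x\cdot y)^2$,
$$\Phi_{b'}(w)+1=(1+|w|^2)(\zeta^2+|h|^2)-\left(\frac{h\cdot w}{|w|}+\zeta|w|\right)^2,$$
and expanding gives \eqref{Phi}. In polar coordinates $(r,\psi)$, with $\psi$ measured from $e$, we have $g_e=r^2-\cos^2\psi$. In the orthonormal basis of the radial and the angular direction, its Hessian is
$$2I+\frac1{r^2}\begin{pmatrix}0&-\sin2\psi\\-\sin2\psi&2\cos2\psi\end{pmatrix}.$$
The last matrix has eigenvalues $\cos2\psi\pm1$, and its radial entry is $0$.
\end{proof}

In particular, $\Phi_{b'}$ is strictly convex on every convex subset of $\{|w|>1\}$.

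\subsection{Thin triangles at a single vertex}

\begin{proof}[Proof of Theorem \ref{thin}]
Let $T$ be the number of triangles in question. Then there are $2T$ ordered pairs $(a,b)$ such that $abc$ is maximal and $\angle acb\le30^\circ$. For such a pair, the coordinate of $a$ on $Z_{cb}$ satisfies $|w|\ge\sqrt3$.

Call a point of $P$ \emph{active} if it is a vertex of a maximal triangle together with $c$. If two active points are collinear with $c$, then maximality forces them to be equally far from $c$. So they are mirror images in $c$, and they define the same cylinder.

For each active $b$, divide the plane $u^\perp$ into four open quadrants, whose boundaries avoid the coordinates of the points of $P$. If $k$ is the unit vector bisecting a quadrant, let $D$ be the set of points $w$ of that quadrant with $w\cdot k>1$. The set $D$ is open, convex and contained in $\{|w|>1\}$. It contains every point of the quadrant with $|w|\ge\sqrt3$, since for these $w\cdot k>\sqrt{3/2}$.

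Define a bipartite graph with vertex classes $P$ and the set of the at most $4n$ pairs $(b,D)$. Join $a$ to $(b,D)$ if $(a,b)$ is one of our ordered pairs and the coordinate of $a$ on $Z_{cb}$ lies in $D$. This graph has $2T$ edges. Delete the vertices $(b,D)$ of degree at most one, losing at most $4n$ edges, and then delete the isolated vertices. We claim that the remaining graph is planar.

For a remaining vertex $(b,D)$, let
$$U=\{w\in D:\ \Phi_{b'}(w)<0\text{ for every active }b'\text{ not on the line }bc\}.$$
The coordinates $w_1,\dots,w_s$ of its neighbours satisfy $\Phi_{b'}(w_i)\le0$, and $s\ge2$. By strict convexity, the midpoint of $w_1w_2$ belongs to $U$. As $U$ is open, we can choose $w_0\in U$ that is not collinear with any two of $w_1,\dots,w_s$. By convexity, the half-open segments $[w_0,w_i)$ lie in $U$. Draw the vertex $(b,D)$ at $X_{cb}(w_0)$, and draw its edges as the images of the segments $[w_0,w_i]$ under $X_{cb}$. These arcs meet each other only at $X_{cb}(w_0)$.

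Let $x$ be a point in the image of $[w_0,w_i)$. We check that $x$ lies on no arc of another vertex $(b',D')$.
\begin{itemize}
\item If $b'$ is not on the line $bc$, then $x$ is strictly inside $Z_{cb'}$, while the arcs of $(b',D')$ lie on $Z_{cb'}$.
\item If $b'$ is the mirror image of $b$, then the arcs of the two vertices lie in opposite open half-spaces.
\item If $b'=b$, then $D$ and $D'$ are disjoint.
\end{itemize}
So the drawing has no crossings, and no arc passes through a vertex.

Every point of the drawing lies on the cylinder of some active point, and on or inside the cylinders of all active points. Moving such a point towards $c$ takes it strictly inside all these cylinders. Therefore each ray from $c$ meets the drawing at most once, and central projection from $c$ gives a drawing on a sphere without crossings. This proves the claim.

A simple planar bipartite graph on at most $5n$ vertices has at most $10n$ edges. Hence $2T\le10n+4n$.
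\end{proof}

\subsection{Fat triangles, a forbidden pattern}

In a triangle of area $1/2$, the square of a side is the sum of the cotangents of the two adjacent angles. Thus the sides of a fat maximal triangle are shorter than $2$. Since the product of two sides is at least $1$, they are also longer than $1/2$.

For $b,c\in P$, let $S(b,c)$ be the set of those $a\in P$ for which $abc$ is a fat maximal triangle. This set lies in a ball of radius $2$. We say that a point $a$ of a set $S$ is \emph{$\varepsilon$-flanked} in $S$ if there are $a_+,a_-\in S\setminus\{a\}$ with
$$|a_+-a|\le\varepsilon,\qquad |a_--a|\le\varepsilon,\qquad \angle a_-aa_+>\pi-\varepsilon .$$
The following lemma is proved by the argument of Szekeres \cite{Sz} on large angles.

\begin{lemma}\label{flank}
For every $\varepsilon>0$ there is a constant $C(\varepsilon)$ with the following property. If $S$ is a finite subset of a ball of radius $2$ in $\R^3$, then all but at most $C(\varepsilon)$ points of $S$ are $\varepsilon$-flanked in $S$.
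\end{lemma}

\begin{proof}
Partition the ball into $m_1=m_1(\varepsilon)$ parts of diameter at most $\varepsilon$. Partition the sphere of directions into $m_2=m_2(\varepsilon)$ classes of angular diameter less than $\varepsilon$. Take the points of one part that are not $\varepsilon$-flanked, and order them arbitrarily. Colour each pair $x<y$ by the class of the direction of $y-x$.

If $x<y<z$, then $xy$ and $yz$ have different colours, since otherwise $y$ would be $\varepsilon$-flanked. Assign to each $y$ the set of colours of the pairs $xy$ with $x<y$. For $y<z$, the colour of $yz$ belongs to the set of $z$ but not to the set of $y$. So these sets are all different, and $C(\varepsilon)=m_12^{m_2}$ works.
\end{proof}

The heart of the proof is that a triangle cannot be flanked at all three vertices.

\begin{prop}\label{forbidden}
There is an absolute constant $\varepsilon_0>0$ such that no set $P$ has a fat maximal triangle $abc$ for which $a$, $b$ and $c$ are $\varepsilon_0$-flanked in $S(b,c)$, $S(a,c)$ and $S(a,b)$, respectively.
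\end{prop}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\varepsilon\to0$. We omit the index of the sequence, and we pass to subsequences whenever necessary. All limits, and the symbols $o(\cdot)$ and $O(\cdot)$, refer to this sequence.

Denote the flanking points by $a_\pm$, $b_\pm$ and $c_\pm$. The triangles $abc$, $a_\pm bc$, $ab_\pm c$ and $abc_\pm$ have area $1/2$. For all signs $i,j$, the triangles $a_ib_jc$ and $a_ibc_j$ have area at most $1/2$.

\medskip\noindent\emph{Two coordinate systems.}
Label the vertices so that the largest angle is at $a$. Then the angles at $b$ and $c$ are between $30^\circ$ and $75^\circ$. After a rigid motion we have
$$c=0,\qquad b=Lu,\qquad a=\frac1L(f+ru),$$
where $u$ and $f$ are fixed orthogonal unit vectors. Put $r'=L^2-r$. The numbers $r$ and $r'$ are the cotangents of the angles at $c$ and $b$. We may therefore assume that $L$, $r$ and $r'$ converge to positive limits.

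Write $a_\pm=\frac1L(f_\pm+r_\pm u)$ with unit vectors $f_\pm\perp u$, and put $r'_\pm=L^2-r_\pm$. The points $a$ and $a_\pm$ have the coordinates
\begin{align*}
w&=rf, & w_\pm&=r_\pm f_\pm &&\text{with respect to }X_{cb},\\
w'&=r'f, & w'_\pm&=r'_\pm f_\pm &&\text{with respect to }X_{bc}.
\end{align*}
The unit vectors $(a_\pm-a)/|a_\pm-a|$ converge to $\pm\tau$, where $\tau$ is a unit vector tangent to the limiting cylinder at the limit of $a$. Hence $\tau=\tau_1u+\tau_2f^*$, where $f^*=u\times f$. The inverse of \eqref{chart} is $x\mapsto L^2(x\cdot u)\big(x-(x\cdot u)u\big)$. Differentiating it, we see that
$$\frac{w_\pm-w}{|w_\pm-w|}\to\pm v,$$
where $v$ is the unit vector in the direction of $\tau_1f+(\lim r)\tau_2f^*$. The same holds in the second system, with the direction $-\tau_1f+(\lim r')\tau_2f^*$. In both systems, the limiting direction is parallel to $f$ if and only if $\tau_2=0$.

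\medskip\noindent\emph{Two almost linear constraints.}
For $j=\pm1$, write $b_j=L(\zeta_ju+h_j)$ with $h_j\perp u$. Then $\zeta_j\to1$ and $h_j\to0$. The unit vectors $(b_j-b)/|b_j-b|$ converge to $j\sigma$ for some unit vector $\sigma$. The function $x\mapsto|x\times a|^2$ equals $1$ at both $b$ and $b_j$, so in the limit its derivative at $b$ in the direction $\sigma$ vanishes. Its derivative at $b$ in the direction $u$ is $2/L$, so $\sigma$ is not parallel to $u$. It follows that $h_j\neq0$ eventually, and that $h_j/|h_j|\to je$ for some unit vector $e\perp u$.

Let $\Psi_j=\Phi_{b_j}/(2|h_j|)$. The conditions on the areas give
\begin{equation}\label{values}
\Psi_j(w)=0,\qquad\Psi_j(w_+)\le0,\qquad\Psi_j(w_-)\le0 .
\end{equation}
Let $N$ be a fixed closed disc in $u^\perp$, centred at $\lim w$ and avoiding the origin. By Lemma \ref{formula}, uniformly on $N$,
\begin{equation}\label{derivs}
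\nabla\Psi_j\to-je\qquad\text{and}\qquad\operatorname{Hess}\Psi_j\to0 .
\end{equation}
Divide the inequality $\Psi_j(w_+)-\Psi_j(w)\le0$ by $|w_+-w|$ and pass to the limit. This gives $-je\cdot v\le0$ for both signs $j$, so
$$e\cdot v=0 .$$
We now examine the chord $[w_-,w_+]$. It lies in $N$, it shrinks to a point, and its direction converges to $v$.

\medskip\noindent\emph{Case 1: $\tau_2=0$.}
Here $v=\pm f$, so at every point of the chord its direction differs from the radial direction by $o(1)$. By Lemma \ref{formula}, the second derivative of $\Psi_j$ along the chord is $(1+o(1))|h_j|>0$. Together with \eqref{values}, this shows that both functions $\Psi_j$ are negative in the interior of the chord.

The points $w_+$ and $w_-$ lie strictly on opposite sides of the line $w+\R e$. So this line meets the chord at an interior point $w+te$. By \eqref{values} and \eqref{derivs},
$$\Psi_j(w+te)=-t\,(j+o(1)).$$
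This is non-negative for one of the two signs $j$, a contradiction.

\medskip\noindent\emph{Case 2: $\tau_2\ne0$.}
Now $v$ is not parallel to $f$, and hence $e\cdot f\ne0$. The vectors $f_+$ and $f_-$ lie strictly on opposite sides of the line $\R f$. Let $\theta_+,\theta_->0$ be the angles that they make with $f$; these tend to $0$. The chord meets the ray spanned by $f$ at a point $\rho f$. The angle between the chord and this ray is bounded away from $0$ and $\pi$, so $|w_\pm-\rho f|=O(\theta_\pm)$.

By \eqref{values}, \eqref{derivs} and the error formula for linear interpolation,
$$\Psi_j(\rho f)\le\frac12\max_N\|\operatorname{Hess}\Psi_j\|\cdot|w_+-\rho f|\,|w_--\rho f|=o(\theta_+\theta_-).$$
Choose the sign $j$ so that $je\cdot f>0$. By \eqref{derivs}, the derivative of $\Psi_j$ in the direction $f$ is at most $-\kappa$ on $N$, for a fixed $\kappa>0$. Since $\Psi_j(rf)=0$, we have $\Psi_j(\rho f)\ge\kappa(r-\rho)$ if $\rho<r$. Therefore, in either case,
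$$\rho\ge r-o(\theta_+\theta_-).$$

The same reasoning applies in the second coordinate system, with the roles of $b$ and $c$ exchanged and with $c_\pm$ in place of $b_\pm$. The angles $\theta_\pm$ are the same in both systems. So if the chord $[w'_-,w'_+]$ meets the ray at $\rho'f$, then $\rho'\ge r'-o(\theta_+\theta_-)$. Adding the two inequalities, we obtain
\begin{equation}\label{below}
\rho+\rho'\ge L^2-o(\theta_+\theta_-).
\end{equation}

On the other hand, $\rho$ and $\rho'$ can be computed. We have $f=pf_++qf_-$, where
$$p=\frac{\sin\theta_-}{\sin(\theta_++\theta_-)},\qquad q=\frac{\sin\theta_+}{\sin(\theta_++\theta_-)}.$$
The point $\rho f$ is a convex combination of $r_+f_+$ and $r_-f_-$, so $1/\rho=p/r_++q/r_-$. By the Cauchy--Schwarz inequality,
$$\rho\le\frac{pr_++qr_-}{(p+q)^2},\qquad\text{and likewise}\qquad\rho'\le\frac{pr'_++qr'_-}{(p+q)^2}.$$
As $r_\pm+r'_\pm=L^2$, it follows that
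\begin{align*}
\rho+\rho'\le\frac{L^2}{p+q}
&=L^2\left(1-\frac{2\sin(\theta_+/2)\sin(\theta_-/2)}{\cos\big((\theta_+-\theta_-)/2\big)}\right)\\
&=L^2-\Big(\frac{L^2}{2}+o(1)\Big)\theta_+\theta_- .
\end{align*}
Since $L>1/2$, this contradicts \eqref{below}.
\end{proof}

\subsection{Upper bound for $M_3(n)$}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was proved in Section 2. For the upper bound, summing Theorem \ref{thin} over the points of $P$ shows that there are at most $7n^2$ thin maximal triangles.

By Proposition \ref{forbidden}, every fat maximal triangle can be labelled $abc$ so that $a$ is not $\varepsilon_0$-flanked in $S(b,c)$. Charge the triangle to the pair $\{b,c\}$. By Lemma \ref{flank}, each pair is charged at most $C(\varepsilon_0)$ times. Hence
$$M_3(n)\le7n^2+C(\varepsilon_0)\binom n2 .\qedhere$$
\end{proof}

\section{Discussion and open problems}

The constant $\varepsilon_0$ comes from a compactness argument, so our proof does not give a numerical value for $C$. We have no evidence that the constant $1/8$ of the construction is optimal.

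\begin{problem}
Does $M_3(n)/n^2$ converge, and if so, what is its limit?
\end{problem}

About half of the points in Proposition \ref{lower} lie on a line, and this is what makes the area independent of $z$. It is natural to ask whether such a degeneracy is necessary.

\begin{problem}
Do $n$ points of $\R^3$, no three of them collinear, always span $o(n^2)$ triangles of maximum area?
\end{problem}

Problem \ref{Pr_max} now remains open only for $d=4$ and $d=5$. The proof of Theorem \ref{five} turns any lower bound for the number of pairs at angular distance $120^\circ$ on a sphere into a lower bound for $M_5(n)$. So an upper bound in five dimensions is also an upper bound for that repeated distance problem. In four dimensions we know of no superquadratic construction. Our upper bound does not carry over, because the coordinates then range over a three-dimensional space. There the incidence graph need not be planar, and the chord in Proposition \ref{forbidden} need not meet the transversal line.

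\begin{problem}
Is $M_4(n)=O(n^2)$?
\end{problem}

\end{document}
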